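\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QS}{\mathcal{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\nn}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}

\title{Skew-amenability of groups of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological group is skew-amenable if its bounded left uniformly continuous functions carry a left-invariant mean. We show that the group of orientation-preserving $C^r$ diffeomorphisms of the closed interval is not skew-amenable for any $1\le r\le\infty$. The conclusion holds for every sufficiently transitive group of homeomorphisms of the interval in which some neighborhood of the identity is uniformly quasisymmetric. It becomes false if the $C^r$ topology is replaced by that of absolute continuity.

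The proof strengthens the recent theorem that Thompson's group $F$ is not amenable: $F$ has no F{\o}lner sets even if arbitrary homeomorphisms are allowed as their elements and errors of bounded quasisymmetric distortion are ignored.

Together with an elementary argument for the other manifolds, this decides the question for the diffeomorphism groups of all compact connected manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $G$ be a topological group. A bounded function $\phi:G\to\R$ is \emph{left uniformly continuous} if for every $\epsilon>0$ there is a neighborhood $V$ of the identity with $|\phi(hv)-\phi(h)|\le\epsilon$ for all $h\in G$ and $v\in V$. We say that $G$ is \emph{skew-amenable} if the space of these functions has a mean invariant under left translations.
\end{definition}

Using right uniformly continuous functions instead gives the usual notion of amenability. The two notions agree for locally compact groups, but not in general. Skew-amenability was singled out by Pestov \cite{pestov}, who proved it for groups of finite energy paths and loops. It is the notion adapted to actions by isometries: in particular, it forces every continuous unitary representation to be amenable in the sense of Bekka \cite[Proposition 4.5]{gp}.

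The closest earlier work is that of Juschenko and Schneider \cite{js}, who take up the problem of deciding which transformation groups, and especially which groups acting on the line, are skew-amenable. They prove that Thompson's group $F$ and Monod's piecewise projective group are skew-amenable for the topology of pointwise convergence on a discrete set, while the group of order automorphisms of the dyadic rationals is not.

Here we solve this problem for diffeomorphism groups with their usual topologies. We have not found this case stated as a separate question in print, nor an answer to it for the interval in any regularity. Invariant means on groups of diffeomorphisms of the interval do have a history. Shavgulidze \cite{shavgulidze} tried to build one on the bounded continuous functions, in order to deduce that $F$ is amenable (see \cite{brin} for a discussion). We now know from the work of OpenAI \cite{openai} that $F$ is not amenable. This does not by itself rule out skew-amenability, which is not inherited by discrete subgroups. For instance, the group $\HH$ of increasing homeomorphisms of $[0,1]$ is skew-amenable (Proposition \ref{p:coarser}), although it has discrete non-abelian free subgroups \cite{akhmedov}.

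By a \emph{dyadic interval} we mean an interval $[k2^{-n},(k+1)2^{-n}]$ contained in $(0,1)$. We write $I<J$ if $\max I<\min J$.

\begin{definition}
A subgroup $G\le\HH$ is \emph{affinely transitive} if for any dyadic intervals $I_1<\dots<I_k$ and $J_1<\dots<J_k$ some $g\in G$ maps each $I_i$ affinely onto $J_i$.
\end{definition}

The group of $C^\infty$ diffeomorphisms with compact support in $(0,1)$ is affinely transitive, and so is $F$ (see \cite[Lemma 4.2]{cfp}). Recall that $v\in\HH$ is \emph{$K$-quasisymmetric} if $|v(I)|\le K|v(J)|$ whenever $I,J\subseteq[0,1]$ are adjacent intervals of the same length. Our main result is the following.

\begin{thmx}\label{t:main}
Let $G\le\HH$ be affinely transitive. Suppose that $G$ is given a group topology in which, for some $K\ge1$, some neighborhood of the identity consists of $K$-quasisymmetric maps. Then $G$ is not skew-amenable.
\end{thmx}

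This applies to $\Diff^r_+([0,1])$ for all $1\le r\le\infty$. It also applies to groups containing non-differentiable maps, such as the stabilizer of a point in the topological group of symmetric circle homeomorphisms of Gardiner and Sullivan \cite{gs}. The interval is the only difficult manifold, and we obtain a complete answer.

\begin{corx}\label{c:manifolds}
Let $M$ be a compact connected smooth manifold of positive dimension, possibly with boundary. Let $G\le\Diff^1(M)$ contain the time-one maps of all smooth isotopies that start at the identity and are compactly supported in the interior of $M$. If $M=[0,1]$, assume that $G$ preserves orientation. Then no group topology on $G$ that is at least as fine as the $C^1$ topology is skew-amenable.
\end{corx}

\subsection*{F{\o}lner sets up to bounded distortion}
Write $\QS_K$ for the set of $v\in\HH$ such that both $v$ and $v^{-1}$ are $K$-quasisymmetric. The proof of Theorem \ref{t:main} never uses that errors can be made small, only that they stay in $\QS_K$. It therefore gives a statement in which no topology appears.

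\begin{thmx}\label{t:folner}
Let $G\le\HH$ be affinely transitive and let $K\ge1$. There are a finite set $S\subseteq G$ and $\epsilon>0$ with the following property. For every finite non-empty $\Phi\subseteq\HH$ there is $g\in S$ such that any injection $\pi:\Phi'\to\Phi$, with $\Phi'\subseteq\Phi$ and $\pi(h)\in gh\QS_K$ for all $h\in\Phi'$, satisfies $|\Phi'|<(1-\epsilon)|\Phi|$.
\end{thmx}

For $G=F$ and $K=1$ this is the non-amenability of $F$. Our argument is built on the proof of that theorem in \cite{openai}, for which see also \cite{juschenko,kl}. The recursive coloring by points of a Hilbert ball and the second moment computation in Section \ref{s:proof} come from there. That recursion multiplies an error by a Lipschitz constant $L$ at each of an unbounded number of steps, so it requires exact data.

What we add is a way to run it on inexact data. Taking logarithms twice turns quasisymmetric errors into bounded additive ones. We then measure the additive error against a unit which grows by a factor of at least $2L$ at each step, and we show that an invariant mean has to provide such a unit. The last point is related to Moore's discovery \cite{moore} that invariance under $F$ forces the sizes of consecutive pieces of a partition to be rapidly monotone.

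\subsection*{Coarser topologies}
Solecki \cite{solecki} showed that the group $\HH_{ac}$ of those $g\in\HH$ for which $g$ and $g^{-1}$ are absolutely continuous is Polish for the topology $\tau_{ac}$ given by the distance $\nn{f'-g'}_1$. The next result is elementary, and we claim no novelty for its first item. It shows that quasisymmetry cannot be replaced by absolute continuity in Theorem \ref{t:main}.

\begin{propx}\label{p:coarser}
\leavevmode
\begin{enumerate}[label=(\Roman*)]
\item\label{i:homeo} $\HH$ is skew-amenable for the topology of uniform convergence.
\item\label{i:diffac} For $1\le r\le\infty$, the group $\Diff^r_+([0,1])$ is skew-amenable for the restriction of $\tau_{ac}$.
\item\label{i:ac} $(\HH_{ac},\tau_{ac})$ is not skew-amenable.
\end{enumerate}
\end{propx}

We do not decide whether $\Diff^1_+([0,1])$ is amenable in the usual sense. In that problem the errors are composed on the other side, where they move the intervals on which our recursion is defined.

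\subsection*{Structure of the paper}
Section \ref{s:means} replaces skew-amenability by an inequality for means on all bounded functions. Section \ref{s:prelim} contains three independent ingredients. In Section \ref{s:logs} we attach to each homeomorphism an increasing function that changes by a bounded amount under quasisymmetric errors, and we study its growth. The recursion is defined in Section \ref{s:recursion}. Theorems \ref{t:main} and \ref{t:folner} are proved in Section \ref{s:proof}, and the two remaining results in Section \ref{s:other}.

\section{Coarsely invariant means}\label{s:means}

If $\m$ is a mean on $\ell^\infty(X)$ and $A\subseteq X$, we write $\m(A)$ for the mean of the indicator function of $A$. A property holds \emph{almost surely} if it holds on a set $A$ with $\m(A)=1$. We will only ever intersect finitely many such sets.

\begin{lemma}\label{l:extension}
Let $G$ be a skew-amenable topological group and $V$ a neighborhood of the identity. There is a mean $\m$ on $\ell^\infty(G)$ such that
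\[
\m\Big(h\mapsto\inf_{v\in V}\phi(ghv)\Big)\le\m(\phi)\qquad\text{for all }g\in G,\ \phi\in\ell^\infty(G).
\]
In particular, $\m(B)\le\m(A)$ whenever $gBV\subseteq A$ for some $g\in G$.
\end{lemma}
\begin{proof}
Use the Hahn--Banach theorem to extend an invariant mean on the left uniformly continuous functions to a mean $\m$ on $\ell^\infty(G)$. By the Birkhoff--Kakutani construction there is a continuous left-invariant pseudo-metric $d$ on $G$ whose open unit ball about the identity lies in $V$. Put
\[
\psi(h):=\inf_{k\in G}\big(\phi(k)+2\nn{\phi}_\infty\, d(h,k)\big).
\]
This function is bounded and Lipschitz for $d$, hence left uniformly continuous, and $\psi\le\phi$. If $d(h,k)<1$ then $k\in hV$. Otherwise the expression in brackets is at least $\nn{\phi}_\infty$. Thus $\psi(h)\ge\inf_{v\in V}\phi(hv)$ for all $h$, and the left-hand side in the statement is at most
\[
\m(h\mapsto\psi(gh))=\m(\psi)\le\m(\phi).
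\]
For the last claim, take for $\phi$ the indicator function of $A$.
\end{proof}

\begin{definition}\label{d:coarse}
Let $G\le\HH$ and $K\ge1$. A mean $\m$ on $\ell^\infty(\HH)$ is \emph{$(G,K)$-invariant} if
\begin{equation}\label{e:coarse}
\m\Big(h\mapsto\inf_{v\in\QS_K}\phi(ghv)\Big)\le\m(\phi)\qquad\text{for all }g\in G,\ \phi\in\ell^\infty(\HH).
\end{equation}
\end{definition}

As above, such a mean satisfies
\begin{equation}\label{e:sets}
\m(B)\le\m(A)\qquad\text{whenever }gB\QS_K\subseteq A\text{ for some }g\in G.
\end{equation}
We will see in Proposition \ref{p:technical} that no such mean exists if $G$ is affinely transitive.

\section{Some preliminaries for Theorem \ref{t:main}}\label{s:prelim}

\subsection*{Quasisymmetric maps}
Fix $K\ge1$ and write $\kappa:=\log_2(1+K)\ge1$. The following estimate is standard.

\begin{observation}\label{o:qs}
Let $v\in\QS_K$ and let $I\subseteq I'\subseteq[0,1]$ be non-degenerate intervals with a common endpoint. Then
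\[
\log\frac{|v(I')|}{|v(I)|}\le\kappa\Big(1+\log\frac{|I'|}{|I|}\Big).
\]
\end{observation}
\begin{proof}
Replacing an interval by one of its halves divides the length of its image by at most $1+K$. Starting from $I'$ and always keeping the half that contains the common endpoint, we reach a subinterval of $I$ after $\lceil\log_2(|I'|/|I|)\rceil$ steps.
\end{proof}

\subsection*{Valleys}

\begin{definition}
Let $t$ be a strictly increasing real function and $M\ge1$. A quadruple $a<x<y<b$ in its domain is an \emph{$M$-valley} of $t$ if
\[
t(y)-t(x)\le M\min\{\,t(x)-t(a),\ t(b)-t(y)\,\}.
\]
\end{definition}

\begin{lemma}\label{l:valleys}
Let $x_0<\dots<x_n$ lie in the domain of $t$. Among the $(n-1)(n-2)/2$ quadruples $(x_{i-1},x_i,x_{j-1},x_j)$ with $1\le i$ and $i+2\le j\le n$, at most $2(M+1)n$ are $M$-valleys of $t$.
\end{lemma}
\begin{proof}
Write $d_k:=t(x_k)-t(x_{k-1})>0$. The pair $(i,j)$ gives an $M$-valley exactly when
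\[
\sum_{i<k<j}d_k\le M\min\{d_i,d_j\}.
\]
Suppose that it does and that $d_i\le d_j$. Then at most $M$ indices $k$ strictly between $i$ and $j$ satisfy $d_k\ge d_i$. So $j$ is one of the first $\lfloor M\rfloor+1$ indices $k>i$ with $d_k\ge d_i$. This leaves at most $(M+1)n$ pairs. The case $d_j\le d_i$ is symmetric.
\end{proof}

\subsection*{Maps without approximate fixed points}

\begin{fact}[Benyamini--Sternfeld \cite{bs}]\label{f:bs}
Let $\mathbb{B}$ be the closed unit ball of an infinite-dimensional real Hilbert space. There are $L\ge1$, $\delta>0$ and an $L$-Lipschitz map $f:\mathbb{B}\to\mathbb{B}$ such that $\nn{f(z)-z}\ge\delta$ for all $z\in\mathbb{B}$.
\end{fact}

\section{Iterated logarithms and their growth}\label{s:logs}

In this section and the next, $G\le\HH$ is affinely transitive and $K\ge1$ is fixed. Choose dyadic rationals
\[
0=a_0<a_1<a_2<a_3<b_3<b_2<b_1<b_0=1.
\]
Write $U_i:=(a_i,b_i)$, and let $G_i$ be the subgroup of $G$ that fixes $a_j$ and $b_j$ for all $j\le i$.

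\begin{observation}\label{o:transitive}
The group $G_i$ can map any increasing quadruple of dyadic rationals in $U_i$ to any other. Given dyadic intervals $I<J$ and $I'<J'$ contained in $U_3$, some element of $G_3$ maps $I$ and $J$ affinely onto $I'$ and $J'$.
\end{observation}
\begin{proof}
Every dyadic rational in $(0,1)$ is the left endpoint of arbitrarily short dyadic intervals. Replace each of the points involved, including the points to be fixed, by such an interval and use affine transitivity.
\end{proof}

For $h\in\HH$ and $i=0,1,2$ we define a strictly increasing function $t^i_h:U_i\to\R$. Writing $\Delta^i_h(x,y):=t^i_h(y)-t^i_h(x)$, set
\[
t^0_h(x):=h^{-1}(x),\qquad
t^1_h(x):=\log\frac{\Delta^0_h(a_1,x)}{\Delta^0_h(x,b_1)},\qquad
t^2_h(x):=\log\frac{1+\Delta^1_h(a_2,x)}{1+\Delta^1_h(x,b_2)}.
\]
It is immediate that
\begin{equation}\label{e:equivariance}
t^i_{gh}(g(x))=t^i_h(x)\qquad\text{for }g\in G_i,\ x\in U_i.
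\end{equation}
For $x<y$ in $U_1$ and in $U_2$ respectively, we have
\begin{align}
\Delta^1_h(x,y)&=\log\frac{\Delta^0_h(a_1,y)}{\Delta^0_h(a_1,x)}+\log\frac{\Delta^0_h(x,b_1)}{\Delta^0_h(y,b_1)},\label{e:d1}\\
\Delta^2_h(x,y)&=\log\frac{1+\Delta^1_h(a_2,y)}{1+\Delta^1_h(a_2,x)}+\log\frac{1+\Delta^1_h(x,b_2)}{1+\Delta^1_h(y,b_2)},\label{e:d2}
\end{align}
and all four logarithms are positive. Put $C:=4\log(3\kappa)$ and $\lambda:=\max\{3\kappa,1+C\}$.

\begin{lemma}\label{l:errors}
Let $h\in\HH$ and $h'\in h\QS_K$.
\begin{enumerate}[label=(\alph*)]
\item\label{i:e1} For $x<y$ in $U_1$ we have $1+\Delta^1_{h'}(x,y)\le3\kappa\,(1+\Delta^1_h(x,y))$.
\item\label{i:e2} For $x<y$ in $U_2$ we have $|\Delta^2_{h'}(x,y)-\Delta^2_h(x,y)|\le C$.
\item\label{i:e3} For each $M\ge1$ there is $M'\ge1$, depending only on $M$ and $K$, with the following property. Let $(a,x,y,b)$ be an $M$-valley of $t^i_h$. If $i\ge1$, assume also that $\Delta^i_h(a,x)$ and $\Delta^i_h(y,b)$ are at least $2\lambda$. Then $(a,x,y,b)$ is an $M'$-valley of $t^i_{h'}$.
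\end{enumerate}
\end{lemma}
\begin{proof}
Write $h'=hv$, so that $t^0_{h'}=v^{-1}\circ t^0_h$. Applying Observation \ref{o:qs} to $v^{-1}$ and to both terms of \eqref{e:d1} gives $\Delta^1_{h'}\le\kappa(2+\Delta^1_h)$, which implies \ref{i:e1}.

Since $\QS_K$ is symmetric, \ref{i:e1} also holds with $h$ and $h'$ exchanged. Hence $|t^2_{h'}-t^2_h|\le2\log(3\kappa)$, and \ref{i:e2} follows.

For $i=0$, item \ref{i:e3} holds with $M'=e^\kappa(1+M)^\kappa$. This follows from Observation \ref{o:qs}, applied to the images under $h^{-1}$ of $[a,x]\subseteq[a,y]$ and of $[y,b]\subseteq[x,b]$.

For $i\ge1$, items \ref{i:e1} and \ref{i:e2} show that the ratio of $1+\Delta^i_{h'}$ to $1+\Delta^i_h$ lies in $[\lambda^{-1},\lambda]$. Let $s\ge2\lambda$ be the smaller of $\Delta^i_h(a,x)$ and $\Delta^i_h(y,b)$. Both $\Delta^i_{h'}(a,x)$ and $\Delta^i_{h'}(y,b)$ are at least $s/\lambda-1\ge s/(2\lambda)$, while
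\[
\Delta^i_{h'}(x,y)\le\lambda(1+Ms)\le\lambda(M+1)s.
\]
So $2\lambda^2(M+1)$ works in this case. Take for $M'$ the larger of the two values.
\end{proof}

\begin{proposition}\label{p:growth}
Let $\m$ be a $(G,K)$-invariant mean. The following hold for every $M\ge1$.
\begin{enumerate}
\item[$(\mathrm{V}_i)$] For $i=0,1,2$, any given increasing quadruple of dyadic rationals in $U_i$ is almost surely not an $M$-valley of $t^i_h$.
\item[$(\mathrm{L}_i)$] For $i=1,2$ and any given dyadic rationals $x<y$ in $U_i$, almost surely $\Delta^i_h(x,y)\ge M$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove $(\mathrm{V}_0)$, $(\mathrm{L}_1)$, $(\mathrm{V}_1)$, $(\mathrm{L}_2)$, $(\mathrm{V}_2)$ in this order, each for all $M$ at once.

\emph{Proof of $(\mathrm{V}_i)$, assuming $(\mathrm{L}_i)$ if $i\ge1$.} Let $Q$ be the given quadruple. Let $B$ be the set of $h$ for which $Q$ is an $M$-valley of $t^i_h$ and, if $i\ge1$, the additional assumption of Lemma \ref{l:errors}\ref{i:e3} holds. That assumption holds almost surely by $(\mathrm{L}_i)$, so it suffices to show that $\m(B)=0$.

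For an increasing quadruple $Q'$ of dyadic rationals in $U_i$, let $A(Q')$ be the set of $h$ for which $Q'$ is an $M'$-valley of $t^i_h$. Choose $g\in G_i$ with $g(Q)=Q'$. By Lemma \ref{l:errors}\ref{i:e3} and \eqref{e:equivariance} we have $gB\QS_K\subseteq A(Q')$. Therefore $\m(B)\le\m(A(Q'))$ by \eqref{e:sets}.

Now take dyadic rationals $x_0<\dots<x_n$ in $U_i$ and add these inequalities over the quadruples of Lemma \ref{l:valleys}. No $h$ belongs to more than $2(M'+1)n$ of the corresponding sets $A(Q')$, so
\[
\frac{(n-1)(n-2)}{2}\,\m(B)\le2(M'+1)n.
\]
Since $n$ is arbitrary, $\m(B)=0$.

\emph{Proof of $(\mathrm{L}_1)$.} By $(\mathrm{V}_0)$, almost surely $(a_1,x,y,b_1)$ is not an $M$-valley of $t^0_h$. In that case one of the two terms in \eqref{e:d1} is at least $\log(1+M)$, and $M$ is arbitrary.

\emph{Proof of $(\mathrm{L}_2)$.} By $(\mathrm{V}_1)$ and $(\mathrm{L}_1)$, almost surely $(a_2,x,y,b_2)$ is not an $M$-valley of $t^1_h$ and both $\Delta^1_h(a_2,x)$ and $\Delta^1_h(y,b_2)$ are at least $1$. In that case one of the two terms in \eqref{e:d2} is at least $\log(1+M/2)$.
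\end{proof}

\section{A recursion that is stable under bounded errors}\label{s:recursion}

From now on we write $\Delta_h$ for $\Delta^2_h$. Let $f$, $L$ and $\delta$ be given by Fact \ref{f:bs}. Fix an integer
\begin{equation}\label{e:D}
D>8L^2/\delta^2
\end{equation}
and dyadic intervals $E_1<\dots<E_D$.

Let $\mathcal{J}$ be the set of dyadic intervals contained in $U_3$. The \emph{children} of $J\in\mathcal{J}$ are the images $J_1<\dots<J_D$ of $E_1,\dots,E_D$ under the increasing affine bijection $[0,1]\to J$. They belong to $\mathcal{J}$. If $J=[p,q]$, write $p':=\min J_1$ and $q':=\max J_D$, so that $p<p'<q'<q$, and set
\begin{align*}
\rho_h(J)&:=1+\min\{\,\Delta_h(a_3,p),\ \Delta_h(q,b_3)\,\},\\
\gamma_h(J)&:=\min\{\,\Delta_h(p,p'),\ \Delta_h(q',q)\,\},\\
\chi_h(J)&:=\theta\big(\gamma_h(J)/\rho_h(J)\big),
\end{align*}
where $\theta(s):=\min\{1,\max\{0,s-2L\}\}$. The number $\rho_h(J)$ is the unit mentioned in the introduction.

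\begin{observation}\label{o:unit}
If $\chi_h(J)>0$, then $\rho_h(J_k)\ge2L\rho_h(J)$ for all $1\le k\le D$.
\end{observation}
\begin{proof}
Since $J_k\subseteq[p',q']$, we have $\rho_h(J_k)\ge\rho_h(J)+\gamma_h(J)$. The assumption means that $\gamma_h(J)>2L\rho_h(J)$.
\end{proof}

Define the \emph{$h$-rank} of $J$ to be the non-negative integer
\[
\Big\lfloor\log_2\frac{1+\Delta_h(a_3,b_3)}{\rho_h(J)}\Big\rfloor .
\]
If $\chi_h(J)>0$, then the children of $J$ have smaller $h$-rank than $J$, because $2L\ge2$. By induction on the $h$-rank there is thus a unique map $c_h:\mathcal{J}\to\mathbb{B}$ such that
\begin{equation}\label{e:recursion}
c_h(J)=\chi_h(J)\,f(z_h(J)),\qquad\text{where }z_h(J):=\frac1D\sum_{k=1}^Dc_h(J_k).
\end{equation}

\begin{observation}\label{o:covariance}
If $g\in G_3$ maps $J\in\mathcal{J}$ affinely onto $J'\in\mathcal{J}$, then $c_{gh}(J')=c_h(J)$ for all $h\in\HH$.
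\end{observation}
\begin{proof}
The map $g$ sends each $J_k$ affinely onto $J'_k$, and $\chi_{gh}(J')=\chi_h(J)$ by \eqref{e:equivariance}. Now use \eqref{e:recursion} and induction on the $h$-rank of $J$.
\end{proof}

The next lemma is the reason for introducing the factor $\chi_h$. Put $A:=C+(2L+1)C(1+C)$.

\begin{lemma}\label{l:stability}
For all $h\in\HH$, $h'\in h\QS_K$ and $J\in\mathcal{J}$ we have
\[
\nn{c_h(J)-c_{h'}(J)}\le\frac{2A}{\rho_h(J)}.
\]
\end{lemma}
\begin{proof}
Write $\rho,\gamma,\chi,z$ for the data of $(h,J)$ and $\rho',\gamma',\chi',z'$ for those of $(h',J)$. We first show that
\begin{equation}\label{e:cutoff}
|\chi-\chi'|\le A/\rho.
\end{equation}
By Lemma \ref{l:errors}\ref{i:e2}, we have $|\rho-\rho'|\le C$ and $|\gamma-\gamma'|\le C$. Since $\theta$ is $1$-Lipschitz,
\[
|\theta(\gamma/\rho)-\theta(\gamma'/\rho)|\le C/\rho.
\]
As $\theta$ is constant on $[2L+1,\infty)$, the function $u\mapsto\theta(\gamma'e^{-u})$ is $(2L+1)$-Lipschitz. Moreover $\rho'\ge1$ gives $\rho\le(1+C)\rho'$. Hence
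\[
|\theta(\gamma'/\rho)-\theta(\gamma'/\rho')|\le(2L+1)\,|\log\rho-\log\rho'|\le\frac{(2L+1)C}{\min\{\rho,\rho'\}}\le\frac{(2L+1)C(1+C)}{\rho}.
\]
Adding the two estimates gives \eqref{e:cutoff}.

We now argue by induction on the $h$-rank of $J$, using the identity
\[
c_h(J)-c_{h'}(J)=(\chi-\chi')f(z')+\chi\,(f(z)-f(z')).
\]
The first term has norm at most $A/\rho$, and the second vanishes if $\chi=0$. If $\chi>0$, the induction hypothesis applies to the children of $J$. Together with Observation \ref{o:unit}, it gives
\[
\nn{f(z)-f(z')}\le L\max_k\nn{c_h(J_k)-c_{h'}(J_k)}\le L\,\frac{2A}{2L\rho}=\frac A\rho,
\]
as required.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Theorem \ref{t:folner}}\label{s:proof}

\begin{proposition}\label{p:technical}
If $G\le\HH$ is affinely transitive and $K\ge1$, then there is no $(G,K)$-invariant mean.
\end{proposition}
\begin{proof}
Suppose that $\m$ is such a mean. We keep the notation of the last two sections and begin with two consequences of Proposition \ref{p:growth}.

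\begin{lemma}\label{l:alive}
For each $J\in\mathcal{J}$ we have $\m(h\mapsto1/\rho_h(J))=0$, and almost surely $\chi_h(J)=1$.
\end{lemma}
\begin{proof}
Let $J=[p,q]$. By $(\mathrm{L}_2)$, for each $M$ we almost surely have $\rho_h(J)\ge M$. As $0<1/\rho_h(J)\le1$, this gives the first claim.

Now take $M=2(2L+1)$. Almost surely $\rho_h(J)\ge2$ and, by $(\mathrm{V}_2)$, neither $(a_3,p,p',b_3)$ nor $(a_3,q',q,b_3)$ is an $M$-valley of $t^2_h$. In that case, since $p'<q$,
\[
\Delta_h(p,p')>M\min\{\Delta_h(a_3,p),\Delta_h(p',b_3)\}\ge M(\rho_h(J)-1)\ge(2L+1)\rho_h(J).
\]
The same lower bound holds for $\Delta_h(q',q)$, since $p<q'$. Thus $\gamma_h(J)\ge(2L+1)\rho_h(J)$, that is, $\chi_h(J)=1$.
\end{proof}

\begin{lemma}\label{l:pairs}
There is $\alpha\in[-1,1]$ such that $\m(h\mapsto\langle c_h(I),c_h(J)\rangle)=\alpha$ for all disjoint $I,J\in\mathcal{J}$.
\end{lemma}
\begin{proof}
Take two pairs $I<J$ and $I'<J'$ in $\mathcal{J}$, and write
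\[
\phi(h):=\langle c_h(I),c_h(J)\rangle,\qquad\phi'(h):=\langle c_h(I'),c_h(J')\rangle.
\]
Let $g\in G_3$ map $I$ and $J$ affinely onto $I'$ and $J'$. By Observation \ref{o:covariance} and Lemma \ref{l:stability}, for all $h\in\HH$ and $v\in\QS_K$ we have
\[
\phi'(ghv)=\phi(hv)\ge\phi(h)-\frac{2A}{\rho_h(I)}-\frac{2A}{\rho_h(J)}.
\]
The last two terms have mean zero by Lemma \ref{l:alive}. So \eqref{e:coarse}, applied to $\phi'$, gives $\m(\phi)\le\m(\phi')$. The opposite inequality holds by symmetry.
\end{proof}

We can now conclude as in \cite{openai}. Fix $P\in\mathcal{J}$, with children $P_1,\dots,P_D$, and write $u_h:=z_h(P)$ and $w^i_h:=z_h(P_i)$.

Each of $\langle u_h,u_h\rangle$, $\langle w^i_h,w^i_h\rangle$ and $\langle w^i_h,u_h\rangle$ is an average of $D^2$ terms of the form $\langle c_h(I),c_h(J)\rangle$. In each case $I$ and $J$ are disjoint for all but $D$ of the terms. By Lemma \ref{l:pairs}, the mean of each of the three inner products is therefore within $2/D$ of $\alpha$. It follows that
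\begin{equation}\label{e:variance}
\m(h\mapsto\nn{w^i_h-u_h}^2)\le 8/D\qquad\text{for }1\le i\le D.
\end{equation}
By Lemma \ref{l:alive} and \eqref{e:recursion}, almost surely $c_h(P_i)=f(w^i_h)$ for all $i$. When this happens, $u_h$ is the average of the vectors $f(w^i_h)$, and so
\[
\delta^2\le\nn{u_h-f(u_h)}^2\le\frac1D\sum_{i=1}^D\nn{f(w^i_h)-f(u_h)}^2\le\frac{L^2}{D}\sum_{i=1}^D\nn{w^i_h-u_h}^2 .
\]
Taking means and using \eqref{e:variance} yields $\delta^2\le8L^2/D$, contrary to \eqref{e:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Intersecting the given neighborhood with its inverse, we obtain a neighborhood $V\subseteq\QS_K$ of the identity in $G$. If $G$ were skew-amenable, Lemma \ref{l:extension} would give a mean $\m$ on $\ell^\infty(G)$. The mean $\phi\mapsto\m(\phi|_G)$ on $\ell^\infty(\HH)$ would then be $(G,K)$-invariant, since an infimum over $\QS_K$ is at most the infimum over $V$. This contradicts Proposition \ref{p:technical}.
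\end{proof}

\begin{proof}[Proof of Theorem \ref{t:folner}]
Suppose that the statement fails. Then for each pair $(S,\epsilon)$ there is a finite non-empty $\Phi\subseteq\HH$ such that every $g\in S$ admits an injection $\pi:\Phi'\to\Phi$ as in the statement with $|\Phi'|\ge(1-\epsilon)|\Phi|$.

Let $\phi\in\ell^\infty(\HH)$. For $h\in\Phi'$ we have $\inf_{v\in\QS_K}\phi(ghv)\le\phi(\pi(h))$. Hence, for all $g\in S$,
\[
\frac1{|\Phi|}\sum_{h\in\Phi}\inf_{v\in\QS_K}\phi(ghv)\le\frac1{|\Phi|}\sum_{h\in\Phi}\phi(h)+2\epsilon\nn{\phi}_\infty.
\]
Any weak$^*$ cluster point of the uniform measures on the sets $\Phi$, as $S$ increases and $\epsilon$ tends to $0$, is thus a $(G,K)$-invariant mean. This again contradicts Proposition \ref{p:technical}.
\end{proof}

\section{Other manifolds and coarser topologies: proof of Corollary \ref{c:manifolds} and Proposition \ref{p:coarser}}\label{s:other}

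\begin{proof}[Proof of Corollary \ref{c:manifolds}]
If $M=[0,1]$, then $G$ is affinely transitive and the neighborhood $\{v\in G\,|\,1/2<v'<2\}$ consists of $4$-quasisymmetric maps, so Theorem \ref{t:main} applies.

Otherwise $M$ is the circle or has dimension at least $2$. Fix a Riemannian volume on $M$, and for $h\in G$ write $\nu_h(X):=\vol(h^{-1}(X))$. Let $V$ be the neighborhood of the identity formed by the elements whose Jacobian lies between $1/2$ and $2$ in absolute value. For $v\in V$ we have $\nu_h/2\le\nu_{hv}\le2\nu_h$. Suppose that $G$ is skew-amenable, and let $\m$ be given by Lemma \ref{l:extension}.

Take two disjoint closed round balls $X,Y$ in an interior chart. After exchanging them if necessary, the set $B:=\{h\,|\,\nu_h(X)\ge\nu_h(Y)\}$ satisfies $\m(B)\ge1/2$. Take pairwise disjoint closed round balls $Z_1,\dots,Z_n$ in the same chart.

For each $i$ there is $g\in G$ such that $g^{-1}(Z_i)=X$ and $g^{-1}(Z_j)\subseteq Y$ for all $j\ne i$. In dimension at least $2$, this is because compactly supported isotopies act transitively on ordered $n$-tuples of disjoint round balls. On the circle, they act transitively on such tuples with a given cyclic order, which is enough. For this $g$ we have
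\[
gBV\subseteq A_i:=\Big\{\,h\ \Big|\ 4\nu_h(Z_i)\ge\sum_{j\ne i}\nu_h(Z_j)\,\Big\},
\]
so $\m(A_i)\ge1/2$. But $h\in A_i$ means that $Z_i$ carries at least one fifth of $\sum_j\nu_h(Z_j)$, so no $h$ lies in more than five of the sets $A_i$. This is absurd for $n>10$.
\end{proof}

For the positive statements we use the simplest form of the proximal simulation method of \cite{js}.

\begin{observation}\label{o:contraction}
Let $G$ be a topological group. Suppose that for every finite $S\subseteq G$ and every neighborhood $V$ of the identity there is $h\in G$ with $h^{-1}Sh\subseteq V$. Then $G$ is skew-amenable.
\end{observation}
\begin{proof}
Since $gh=h(h^{-1}gh)$, any weak$^*$ cluster point of the evaluations at these elements $h$ is a left-invariant mean on the bounded left uniformly continuous functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coarser}]
\ref{i:homeo} Let $S\subseteq\HH$ be finite and symmetric, and let $\epsilon>0$. Working outwards from $x_0=1/2$, choose an increasing sequence $(x_k)_{k\in\Z}$ with limits $0$ and $1$ such that $x_{k-1}<g(x_k)<x_{k+1}$ for all $k\in\Z$ and $g\in S$. Take another increasing sequence $(y_k)_{k\in\Z}$ with the same limits and with $y_{k+1}-y_k\le\epsilon$, and let $h\in\HH$ send each $y_k$ to $x_k$. For $g\in S$, the map $h^{-1}gh$ sends $[y_k,y_{k+1}]$ into $[y_{k-1},y_{k+2}]$, so it moves no point by more than $2\epsilon$. Observation \ref{o:contraction} applies.

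\ref{i:diffac} For $\epsilon>0$, let $h_\epsilon$ be the smooth diffeomorphism of $[0,1]$ whose inverse has derivative
\[
w_\epsilon(x):=\frac1{(x+\epsilon)\log(1+1/\epsilon)}.
\]
For $g\in\Diff^1_+([0,1])$, a change of variables gives
\[
\nn{(h_\epsilon^{-1}gh_\epsilon)'-1}_1=\int_0^1\Big|\frac{g'(x)(x+\epsilon)}{g(x)+\epsilon}-1\Big|\,w_\epsilon(x)\,dx .
\]
The first factor in the integral is bounded independently of $x$ and $\epsilon$. For fixed $0<\eta<1/2$, it tends to $0$ uniformly on $[\epsilon^{1-\eta},\epsilon^\eta]$ as $\epsilon\to0$. The mass of this interval for the probability measure $w_\epsilon\,dx$ tends to $1-2\eta$. As $\eta$ is arbitrary, $h_\epsilon^{-1}gh_\epsilon$ converges to the identity in $\tau_{ac}$, and Observation \ref{o:contraction} applies.

\ref{i:ac} For a bounded continuous function $\phi:(0,1)\to\R$ and $h\in\HH_{ac}$, put $\hat\phi(h):=\int_0^1\phi(h(s))\,ds$. Changing variables shows that
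\[
|\hat\phi(hv)-\hat\phi(h)|\le\nn{\phi}_\infty\nn{(v^{-1})'-1}_1,
\]
so $\hat\phi$ is left uniformly continuous. Also $\hat\phi(gh)=\widehat{\phi\circ g}(h)$. If $\HH_{ac}$ were skew-amenable, there would therefore be an $\HH_{ac}$-invariant mean on the bounded continuous functions on $(0,1)$.

Identify $(0,1)$ with $\R$ by an increasing smooth diffeomorphism. A lift to $\R$ of an orientation-preserving smooth diffeomorphism of $\R/\Z$ then becomes an element of $\HH$ that is a diffeomorphism of $(0,1)$, and hence an element of $\HH_{ac}$. Restricting the mean to the $\Z$-periodic functions would give a probability measure on $\R/\Z$ invariant under all orientation-preserving smooth diffeomorphisms. There is no such measure.
\end{proof}

\end{document}
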